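\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal invariable generating sets without crowns]{Minimal invariable generating sets of soluble groups, without crowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariable generating set of a group is one that generates it no matter how its elements are conjugated, independently of each other. Garzoni and Lucchini proved, using crowns, that in a finite soluble group the largest minimal invariable generating sets have the same size as the largest minimal generating sets. We give a short elementary proof. It shows more: every minimal invariable generating set of such a group can be conjugated, element by element, to a minimal generating set.
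\end{abstract}
\maketitle

\section{Introduction}

Invariable generation was introduced by Dixon \cite{dixon} in connection with the computation of Galois groups, and was studied for general finite groups by Kantor, Lubotzky and Shalev \cite{kls}. A subset $\{x_1,\dots,x_t\}$ of a finite group $G$ is an invariable generating set if $\gen{x_1^{g_1},\dots,x_t^{g_t}}=G$ for all $g_1,\dots,g_t\in G$. For generating sets of either kind, minimal means minimal under inclusion. Let $m(G)$ be the largest size of a minimal generating set of $G$, and let $d_I(G)$ and $m_I(G)$ be the least and the largest size of a minimal invariable generating set.

Garzoni and Lucchini \cite[Theorem 3.3]{gl} proved that $m_I(G)=m(G)$ for every finite soluble group $G$. Some hypothesis on $G$ is needed: Garzoni and Gill \cite{gg} showed that $m_I(\sym(n))<m(\sym(n))$ for all $n\geq 5$. The substantial half of the theorem is the inequality $m_I(G)\leq m(G)$. Its proof in \cite{gl}, the only one known to us, uses the theory of crowns to reduce to a semidirect product $A^\delta\rtimes K$, with $A$ an irreducible $K$-module. A criterion of Detomi and Lucchini \cite{dl} then turns the problem into one on ranks of matrices, and the resulting bound is compared with Lucchini's formula \cite[Theorem 2]{min} for $m(G)$ in terms of chief factors.

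The proof given here needs none of these results. It rests on the classical fact that maximal subgroups of a finite soluble group with the same core are conjugate. Section \ref{prelim} contains the short proof of this fact, along with two elementary lemmas, so that nothing deeper than Sylow's theorem is assumed.

In Section \ref{main} we prove that $m_I(G)=m(G)$. A minimal invariable generating set of size $t$ comes with $t$ primitive actions witnessing its minimality, as observed in the proof of \cite[Lemma 4.2]{gl} and in \cite[Lemma 1.3]{gg}. The new point is that a soluble group is transitive on the product of these actions. It follows at once that suitable conjugates of the $t$ elements form a minimal generating set. Garzoni and Lucchini considered this stronger statement: they disproved it for $\alt(29)$ \cite[Lemma 3.4]{gl} and left the soluble case undecided.

The induction which gives transitivity uses a standard device. Of two nonconjugate maximal subgroups of a finite soluble group, one acts primitively on the cosets of the other, as is seen by comparing their cores \cite[Chapter A, Section 16]{dh}. Point stabilisers in transitive products of primitive actions have also been studied by Wilde \cite{wilde}, under the name of complete intersections, with a view to character theory. For the easier inequality $m(G)\leq m_I(G)$ we keep the construction of \cite[Proposition 3.1]{gl}.

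Section \ref{tarski} concerns a second theorem obtained in \cite{gl} through crowns and matrices: a finite soluble group has minimal invariable generating sets of all sizes from $d_I(G)$ to $m_I(G)$. We deduce it in a few lines from what precedes.

\section{Preliminaries}\label{prelim}

All groups are finite and act on the right. The empty set generates the trivial group, so $m(1)=d_I(1)=m_I(1)=0$. The image of an invariable generating set in a quotient is again an invariable generating set.

A primitive $G$-set is a transitive $G$-set whose point stabilisers are maximal subgroups. Its kernel is the core of any point stabiliser $M$, and an element has a fixed point precisely when it has a conjugate in $M$. Thus the definition of invariable generation can be read as follows: \emph{a subset $X$ fails to invariably generate $G$ if and only if there is a primitive $G$-set on which each element of $X$ has a fixed point.}

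The first two lemmas are textbook material. The second goes back to Galois and Ore \cite{ore}; see \cite[Chapter A, Sections 15 and 16]{dh}.

\begin{lemma}\label{supp}
Let $N$ be an abelian minimal normal subgroup of $G$. If $H<G$ and $HN=G$, then $H\cap N=1$ and $H$ is maximal in $G$.
\end{lemma}

\begin{proof}
The subgroup $H\cap N$ is normal in $HN=G$ and is not $N$, so it is trivial. Hence all proper supplements of $N$ have order $|G:N|$, and so they are maximal.
\end{proof}

\begin{lemma}\label{core}
In a soluble group $G$, maximal subgroups with the same core are conjugate. Equivalently, primitive $G$-sets with the same kernel are isomorphic.
\end{lemma}

\begin{proof}
We may assume that the core is trivial. Fix a minimal normal subgroup $N$. If $N=G$, then $G$ has prime order and the claim is clear. Otherwise fix a minimal normal subgroup $T/N$ of $G/N$; it is a $q$-group for some prime $q$.

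Let $M$ be any core-free maximal subgroup. It complements $N$ by Lemma \ref{supp}, so $Q=M\cap T\cong T/N$ is a nontrivial normal $q$-subgroup of $M$. As $M$ is core-free and maximal, $M=N_G(Q)$. Then $N_T(Q)=Q$, which forces $Q$ to be a Sylow $q$-subgroup of $T$. The conclusion follows from the conjugacy of these Sylow subgroups.
\end{proof}

Part (i) of the next lemma is the estimate underlying the formula in \cite{min}, and part (ii) is the construction from \cite[Proposition 3.1]{gl}.

\begin{lemma}\label{lift}
Let $N$ be an abelian minimal normal subgroup of $G$. Put $\varepsilon=1$ if $N$ has a complement in $G$, and $\varepsilon=0$ otherwise.
\begin{itemize}
\item[(i)] $m(G)\leq m(G/N)+\varepsilon$.
\item[(ii)] If $G/N$ has a minimal invariable generating set of size $k$, then $G$ has one of size $k+\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X$ be a minimal generating set of $G$, and take $Y\subseteq X$ minimal subject to $\gen{Y}N=G$. Then $|Y|\leq m(G/N)$. If $Y\neq X$, then $\gen{Y}$ is a proper subgroup, so it is a maximal subgroup complementing $N$ by Lemma \ref{supp}. In this case $\varepsilon=1$, and $X=Y\cup\{x\}$ for any $x\in X\setminus\gen{Y}$.

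(ii) If $\varepsilon=0$, then by Lemma \ref{supp} a set generates $G$ if and only if it does so modulo $N$, and any lifts of the $k$ given elements will do. If $H\cong G/N$ is a complement of $N$, take a minimal invariable generating set $Y$ of $H$ of size $k$, and let $1\neq n\in N$. Any choice of conjugates of the elements of $Y\cup\{n\}$ generates a supplement of $N$ which meets $N$ nontrivially, hence generates $G$ by Lemma \ref{supp}. We cannot omit $n$, since $Y\subseteq H$, and passing to $G/N$ shows that we cannot omit an element of $Y$.
\end{proof}

\section{Computing $m_I(G)$}\label{main}

\begin{prop}\label{lower}
If $G$ is soluble, then $m(G)\leq m_I(G)$.
\end{prop}

\begin{proof}
We may assume $G\neq 1$. With $N$ and $\varepsilon$ as in Lemma \ref{lift}, that lemma and induction on $|G|$ give
\begin{equation}\label{chain}
m(G)\leq m(G/N)+\varepsilon\leq m_I(G/N)+\varepsilon\leq m_I(G),
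\end{equation}
as required.
\end{proof}

The opposite inequality comes from the following lemma.

\begin{lemma}\label{key}
Let $G$ be soluble, let $\Omega_1,\dots,\Omega_t$ be primitive $G$-sets, and let $x_1,\dots,x_t\in G$. Suppose that $x_i$ has a fixed point on $\Omega_j$ if and only if $i\neq j$. Then $G$ is transitive on $\Omega_1\times\dots\times\Omega_t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t\leq 1$ being clear. The elements $x_i$ show that the $G$-sets are pairwise nonisomorphic, so their kernels $K_1,\dots,K_t$ are distinct by Lemma \ref{core}. Renumber so that $K_t$ has least order, and let $M$ be the stabiliser of a point of $\Omega_t$.

Let $i<t$. The normal subgroup $K_i$ is not contained in the core $K_t$ of $M$, so $MK_i=G$. Hence $M$ induces on $\Omega_i$ the same permutation group as $G$ does, and $\Omega_i$ is a primitive $M$-set. Moreover $x_i$ has a fixed point on $\Omega_t$, so we may replace it by a $G$-conjugate lying in $M$; this does not change its number of fixed points on any $\Omega_j$.

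By induction, $M$ is transitive on $\Omega_1\times\dots\times\Omega_{t-1}$. Since $G$ is transitive on $\Omega_t$ with point stabiliser $M$, it is transitive on the whole product.
\end{proof}

\begin{prop}\label{upper}
Let $G$ be soluble, and let $X=\{x_1,\dots,x_t\}$ be a minimal invariable generating set of size $t$. For suitable $g_1,\dots,g_t\in G$, the elements $x_1^{g_1},\dots,x_t^{g_t}$ form a minimal generating set of size $t$. In particular $m_I(G)\leq m(G)$.
\end{prop}

\begin{proof}
By minimality, for each $j$ there is a primitive $G$-set $\Omega_j$ on which every $x_i$ with $i\neq j$ has a fixed point. As $X$ invariably generates $G$, the element $x_j$ has none. By Lemma \ref{key}, $G$ is transitive on $\Omega=\Omega_1\times\dots\times\Omega_t$.

Fix $\omega=(\omega_1,\dots,\omega_t)\in\Omega$. For each $i$, take a point of $\Omega$ whose coordinates other than the $i$-th are fixed by $x_i$, and let $g_i\in G$ map it to $\omega$. Then $x_i^{g_i}$ fixes $\omega_j$ if and only if $j\neq i$. These $t$ conjugates are therefore distinct, and if we omit the $j$-th, the others lie in the stabiliser of $\omega_j$. Together they generate $G$, because $X$ is an invariable generating set.
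\end{proof}

Propositions \ref{lower} and \ref{upper} give the theorem of Garzoni and Lucchini.

\begin{thm}\label{equal}
Every finite soluble group $G$ satisfies $m_I(G)=m(G)$.
\end{thm}

Consequently, equality holds throughout \eqref{chain}. Applying this along a chief series, we also recover the fact that the common value is the number of complemented factors in the series.

In Lemma \ref{key} it would not suffice to assume the $\Omega_i$ pairwise nonisomorphic: the Klein four-group has three such actions of degree $2$, and their product has eight points. The elements $x_i$ ensure that the actions remain nonisomorphic each time we pass to a point stabiliser.

\section{The invariable analogue of Tarski's theorem}\label{tarski}

By a theorem of Tarski \cite{tarski}, the sizes of the minimal generating sets of a finite group form an interval of integers. The invariable analogue for soluble groups is \cite[Theorem 6.4]{gl}. It can now be proved without manipulating a given generating set.

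\begin{thm}
A finite soluble group $G$ has a minimal invariable generating set of size $k$ for every integer $k$ with $d_I(G)\leq k\leq m(G)$.
\end{thm}

\begin{proof}
We use induction on $|G|$. There is nothing to prove if $k=d_I(G)$, so let $k>d_I(G)$. Then $G\neq 1$, and with $N$ and $\varepsilon$ as in Lemma \ref{lift} we have
\[
d_I(G/N)\leq d_I(G)\leq k-\varepsilon\leq m(G)-\varepsilon\leq m(G/N).
\]
By induction $G/N$ has a minimal invariable generating set of size $k-\varepsilon$, and Lemma \ref{lift}(ii) gives one of size $k$ in $G$.
\end{proof}

By Theorem \ref{equal}, no other size occurs.

\end{document}
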